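\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\HH{\mathbb{H}}
\def\Z{\mathcal{C}}
\def\cM{\mathcal{M}}
\def\cH{\mathcal{H}}
\def\cR{\mathcal{R}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cV{\mathcal{V}}
\def\p{\mathsf{p}}
\def\e{\mathbf{e}}
\def\ve{\varepsilon}
\def\vt{\vartheta}
\def\La{\Lambda}
\DeclareMathOperator{\dv}{div}
\newcommand{\jump}[1]{[\![#1]\!]}

\begin{document}

\title[Optimal regularity of the interface of the Stefan problem]
{Optimal regularity of the interface of a thermodynamically consistent two-phase Stefan problem with surface tension}
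\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal space-time regularity of the free boundary in a thermodynamically consistent two-phase Stefan problem with surface tension. If the heat capacities and conductivities are of H\"older-Zygmund class $\Z^{r-1}$, $r>1$, and the coefficient $\gamma\geq0$ of kinetic undercooling is of class $\Z^r$, then the free boundary is of class $\Z^{r+1/2}$ wherever $\gamma$ and the latent heat do not both vanish, and of class $\Z^{r+1}$ where $\gamma>0$. Both exponents are sharp. For real analytic material laws, a zero of $\gamma$ can destroy the analyticity of the free boundary.
\end{abstract}
\maketitle

\section{\bf Introduction}

The aim of this article is to determine exactly how smooth the moving interface of the two-phase Stefan problem with surface tension is, jointly in time and space, when the material laws have a prescribed degree of smoothness. The argument is local, and it covers every nonnegative coefficient of kinetic undercooling.

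For the Stefan problem with Gibbs-Thomson correction, global weak solutions were constructed by S.~Luckhaus \cite{Luc90} and local classical solutions by E.V.~Radkevich \cite{Rad91}. J.~Escher, J.~Pr\"uss and G.~Simonett \cite{EPS03} obtained unique solutions with an analytic interface in the case of graphs. Their proof of regularity rests on the parameter trick of S.B.~Angenent \cite{Ang88}, in which the implicit function theorem is applied to translates of the solution. Well-posedness of the thermodynamically consistent model is due to J.~Pr\"uss, G.~Simonett and R.~Zacher \cite{PSZ13}. The regularity of its interface was established by J.~Pr\"uss, Y.~Shao and G.~Simonett \cite{PSS15} with a localized version of the parameter trick; see also \cite[Chapter~9]{PS16}. The paper \cite{PSS15} is our starting point.

To describe the model, let $\Omega\subset\R^{m+1}$, $m\geq1$, be a bounded $C^2$-domain, divided into two phases $\Omega_1(t)$ and $\Omega_2(t)$ by a closed hypersurface $\Gamma(t)=\partial\Omega_1(t)\subset\Omega$. The absolute temperature $\theta>0$ and the interface satisfy
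\begin{equation}
\label{stefan}
\left\{\begin{aligned}
\kappa(\theta)\partial_t\theta-\dv(d(\theta)\nabla\theta)&=0&&\text{in}&&\Omega\setminus\Gamma(t),\\
\partial_{\nu_\Omega}\theta&=0&&\text{on}&&\partial\Omega,\\
\jump{\theta}&=0&&\text{on}&&\Gamma(t),\\
\jump{\psi(\theta)}+\sigma\cH&=\gamma(\theta)V&&\text{on}&&\Gamma(t),\\
\jump{d(\theta)\partial_{\nu}\theta}&=(l(\theta)-\gamma(\theta)V)V&&\text{on}&&\Gamma(t).
\end{aligned}\right.
\end{equation}
Here $\nu$ is the outer normal of $\Omega_1(t)$, $V$ the normal velocity, $\cH=-\dv_\Gamma\nu/m$ the mean curvature, and $\jump{v}=v_2-v_1$. The surface tension $\sigma>0$ is constant. The material laws are the free energies $\psi_i$, the conductivities $d_i$, and the coefficient $\gamma$ of kinetic undercooling. They determine the internal energies, the heat capacities and the latent heat,
$$\epsilon_i(\theta)=\psi_i(\theta)-\theta\psi_i'(\theta),\qquad \kappa_i=\epsilon_i',\qquad l(\theta)=\theta\jump{\psi'(\theta)}.$$
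The index of the phase is usually omitted. We write $\cM=\bigcup_t\{t\}\times\Gamma(t)\subset\R^{m+2}$, where $t$ runs through the open interval of existence.

Theorems~1.1 and 1.2 of \cite{PSS15} concern the $L_p$-solutions, $p>m+3$, constructed in \cite{PSZ13}. They assume that either $\gamma>0$, or $\gamma\equiv0$ and $l(\theta)\neq0$ on the interface, and they state that
\begin{equation}
\label{old}
\psi_i\in C^{k+3},\quad d_i,\gamma\in C^{k+2}\quad\Longrightarrow\quad \cM\text{ and }\Gamma(t)\text{ are of class }C^k
\end{equation}
for $k\in\N\cup\{\infty,\omega\}$.

Let $\Z^s$, $s>0$, denote the H\"older-Zygmund classes, understood locally on open sets. Thus $\Z^s=C^{[s],s-[s]}$ if $s\notin\N$, while $C^k\subset\Z^k\subset C^{k-1,\alpha}$ for $k\in\N$ and $\alpha<1$. Given a real number $r>1$, we assume that on $(0,\infty)$
\begin{equation}
\label{laws}
\psi_i\in\Z^{r+1},\quad d_i\in\Z^{r-1},\quad\gamma\in\Z^r,\qquad\kappa_i>0,\quad d_i>0,\quad\gamma\geq0.
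\end{equation}
Classical solutions are defined in Section~2. Every $L_p$-solution is one. Our main result is the following.

\begin{theorem}
\label{main}
{\rm (Regularity).} Let $r>1$ and assume \eqref{laws}. Suppose that $(\theta,\Gamma)$ is a classical solution near a point $\p\in\cM$ at which
\begin{equation}
\label{nondeg}
\gamma(\theta(\p))+|l(\theta(\p))|>0.
\end{equation}
Then the following assertions hold in a neighborhood of $\p$.
\begin{itemize}
\item[(a)] $\cM$ is of class $\Z^{r+1/2}$. If $\gamma(\theta(\p))>0$, it is of class $\Z^{r+1}$.
\item[(b)] In either phase, $\theta$ is of class $\Z^r$ jointly in time and space, up to $\cM$.
\item[(c)] Each $\Gamma(t)$ is of class $\Z^{r+2}$. If $\gamma\equiv0$ and $d_i\in\Z^{\hat r-1}$ for some $\hat r\in[r,r+1]$, it is of class $\Z^{\hat r+2}$.
\end{itemize}
In particular, for $C^\infty$ laws, $\cM$ is $C^\infty$ and $\theta$ is $C^\infty$ up to $\cM$ from either side.
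\end{theorem}

\begin{theorem}
\label{sharp}
{\rm (Optimality).} Let $m\geq1$ and $r>1$. In each of the following two cases there are laws satisfying \eqref{laws} and a radially symmetric classical solution of \eqref{stefan} in a ball, with $l(\theta)>0$ on $\cM$, such that
\begin{itemize}
\item[(a)] $\gamma\equiv0$ and $\cM$ is not of class $\Z^s$ for any $s>r+1/2$;
\item[(b)] $\gamma>0$ and $\cM$ is not of class $\Z^s$ for any $s>r+1$.
\end{itemize}
All laws but one may be taken real analytic. The exceptional one can be chosen to be $\psi_1$, or $d_1$, or in case {\rm(b)} also $\gamma$.
\end{theorem}

Thus $\cM\in C^k$, $k\geq2$, already follows if $\kappa_i$ and $d_i$ have slightly more than $k-3/2$ derivatives and $\gamma\equiv0$. Under the unchanged hypotheses of \cite{PSS15} we obtain the following replacement for \eqref{old}.

\begin{cor}
\label{cor}
Let $k\in\N$, and assume the hypotheses of \cite[Theorem~1.1 or 1.2]{PSS15}. If $\gamma\equiv0$, then $\cM$ is of class $C^{k+2,1/2}$ and $\Gamma(t)$ is of class $\Z^{k+5}$, as long as $l(\theta)\neq0$ on $\Gamma(t)$. If $\gamma>0$, then $\cM$ is of class $\Z^{k+3}$ and $\Gamma(t)$ is of class $\Z^{k+4}$. Neither of the exponents $k+5/2$ and $k+3$ for $\cM$ can be increased.
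\end{cor}

Theorem~\ref{main} removes the alternative ``$\gamma\equiv0$ or $\gamma>0$'' from \eqref{old} for all $k\leq\infty$. For $k=\omega$ this is impossible.

\begin{theorem}
\label{nonanalytic}
{\rm (Loss of analyticity).} There are real analytic laws with $\kappa_i,d_i,l>0$ and $\gamma\geq0$, where $\gamma$ has exactly one zero, and a radially symmetric classical solution of \eqref{stefan} in a ball of $\R^3$, for which $\cM$ is $C^\infty$ but not real analytic.
\end{theorem}

\begin{remark}
(a) Condition \eqref{nondeg} is necessary. Suppose that $\gamma(\theta_*)=l(\theta_*)=0$, and let $\Gamma_*$ be a suitably oriented piece of a sphere or hyperplane with $\sigma\cH=-\jump{\psi(\theta_*)}$. Then $\theta\equiv\theta_*$, $\Gamma(t)=\Gamma_*+a(t)$ is a local classical solution for every path $a$ with H\"older continuous derivative. No smoothing in time takes place.

(b) The exponents in Theorem~\ref{main}(b),(c) are also sharp. Take $d_1=d_2=d$, analytic $\psi_i$ with $\jump{\psi(\theta)}=\theta$, and $D(\theta)=\int_1^\theta d$. A local stationary solution is given by $\theta=D^{-1}(x_1)$ and the graph of a function $h(x_1)$ with $(\sigma/m)(h'/\sqrt{1+h'^2})'=-D^{-1}(x_1)$. If $d$ has exactly the regularity $\Z^{s-1}$ at $1$, then $\theta$ and $h$ have exactly the regularity $\Z^s$ and $\Z^{s+2}$.

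(c) Theorem~\ref{main} is a statement about a given solution. For existence and uniqueness with general initial data we rely on \cite{PSZ13}. For rougher laws, and for $\gamma$ with zeros, we construct only the special solutions needed for the examples.\qed
\end{remark}

In place of the parameter trick we use a Littlewood-Paley decomposition in time alone, together with the paralinearization of J.-M.~Bony \cite{Bon81}. At high time frequencies the interface temperature is, to leading order, a multiple of $\partial_t^{1/2}h$, where $h$ is the height of the interface. This turns the Gibbs-Thomson law into a scalar equation for $h$. We estimate its solution at a maximum point, where the undercooling term drops out. Frequency localized maximum principles go back to H.~Wang and Z.~Zhang \cite{WZ11}; for time fractional equations see J.-H.~Choi and J.~Ryu \cite{CR26}. The proof of Theorem~\ref{nonanalytic} borrows the index computation of B.~Malgrange \cite{Mal74} for differential equations at a singular point.

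\textbf{Notations:} $\|\cdot\|$ is the supremum norm in all variables, and $[\cdot]_a$ is the H\"older seminorm in time. We write $X=(x,z)\in\R^m\times\R$, $\e=(0,1)$, $\HH_1=\{z<0\}$ and $\HH_2=\{z>0\}$. A property holds \emph{piecewise} if it holds on each of the two closed half-spaces. The symbols $\nabla$ and $\dv$ refer to the space variables.

\section{\bf Parameterization over a fixed hyperplane}

Put $D_i(\theta)=\int_1^\theta d_i$. By \eqref{laws}, the functions $\epsilon_i$, $D_i$, $l$, $\gamma$ and $\jump{\psi}$ all belong to $\Z^r$.

Let $C^{s/2,s}$ denote the parabolic H\"older spaces of \cite{LSU68}. We call $(\theta,\Gamma)$ a \emph{classical solution near} $\p\in\cM$ if, after a shift of time and a rigid motion taking $\p$ to the origin, the following holds near the origin for some $\alpha\in(0,1)$.
\begin{itemize}
\item $\Gamma(t)$ is the graph of $h(t,\cdot)$, with $\Omega_1(t)$ below it, and $h\in C^{1+\alpha/2,2+\alpha}$.
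\item $\vt(t,x,z):=\theta(t,x,z+h(t,x))$ is positive, continuous, and piecewise of class $C^{(1+\alpha)/2,1+\alpha}$.
\item In each phase $\partial_t\epsilon(\theta)=\Delta D(\theta)$ in the sense of distributions, and the interface conditions in \eqref{stefan} hold pointwise.
\end{itemize}
We may and will assume that $\alpha<r-1$. A solution of \eqref{stefan} is called classical if it is so near every point of $\cM$.

For an $L_p$-solution, the transformed temperature lies in $H^1_p(L_p)\cap L_p(H^2_p)$ in each phase. The time derivative and the second spatial derivatives of its height function lie in $W_p^{1/2-1/2p}(L_p)\cap L_p(W_p^{1-1/p})$; see \cite[Sections~2 and 4]{PSS15}. By the parabolic Sobolev embeddings such a solution is classical, with any $\alpha<1-(m+3)/p$.

Set $u=D(\vt)$, $e=\epsilon(\vt)$, $W=(1+|\nabla h|^2)^{1/2}$, and
$$A=\begin{pmatrix}I&-\nabla h\\-\nabla h^{\sf T}&W^2\end{pmatrix},\qquad B=\frac\sigma m\Big(I-\frac{\nabla h\otimes\nabla h}{W^2}\Big).$$
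Since $V=h_t/W$ and $m\cH=\dv(\nabla h/W)$, the problem takes the local form
\begin{equation}
\label{flat}
\left\{\begin{aligned}
\partial_te-h_t\partial_ze-\dv(A\nabla u)&=0&&\text{for}&&z\neq0,\\
\gamma(\vt)h_t-B:\nabla^2h&=W\jump{\psi(\vt)}&&\text{for}&&z=0,\\
\jump{\e\cdot A\nabla u}&=l(\vt)h_t-\gamma(\vt)W^{-1}h_t^2&&\text{for}&&z=0.
\end{aligned}\right.
\end{equation}

\subsection{Function spaces}
On Euclidean space $\Z^s=B^s_{\infty,\infty}$. We write $f\in\Z^s_t$ if $f(\cdot,X)$ is bounded in $\Z^s$ uniformly in $X$, and $f\in\Z^s_X$ if $f(t,\cdot)$ is piecewise bounded in $\Z^s$ uniformly in $t$. We use the following standard facts; see \cite{BL02,Tri83}. The space $\Z^s$ is an algebra. The composition of a $\Z^{s_1}$-map and a $\Z^{s_2}$-map is of class $\Z^{\min(s_1,s_2)}$ if $\max(s_1,s_2)>1$. A function in $\Z^s_t\cap\Z^s_X$ is piecewise of class $\Z^s$ in $(t,X)$. Moreover,
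\begin{equation}
\label{mixed}
f\in\Z_t^{s_1}\cap\Z_X^{s_2},\quad s_1>1\quad\Longrightarrow\quad\partial_tf\in\Z_X^{s_2-s_2/s_1}.
\end{equation}
To see \eqref{mixed}, extend $f$ across $z=0$ and apply $\|\partial_tg\|\leq C\|g\|^{1-1/s_1}\|g\|_{\Z_t^{s_1}}^{1/s_1}$ to its spatial Littlewood-Paley blocks.

\begin{prop}
\label{schauder}
Let $s,s'>0$ and $s'\geq s-1$. In a ball centered at the origin, let the uniformly elliptic matrix $a$ and the vector field $F$ be piecewise $\Z^s$, let $f$ be piecewise $\Z^{s'}$, and let $g=g(x)$ be $\Z^s$. Then every $H^1_2$-solution of
$$\dv(a\nabla v)=\dv F+f+g\,\delta_{\{z=0\}}$$
is piecewise $\Z^{s+1}$ in smaller balls, with the corresponding estimate.
\end{prop}

\begin{proof}
For $s\notin\N$ this is the Schauder theory of transmission problems; see \cite{Don20,Zhu20}. Let $s\in\N$. Then $v$ is piecewise $\Z^{s+1/2}$, so we may multiply it by a cutoff function with small support. The terms $f$ and $g$ can be absorbed in $\dv F$, by solving a Poisson equation on either side and correcting the jump by a field $\tilde g(x)1_{\HH_2}\e$. After a dilation, $a$ differs from a piecewise constant matrix $a_0$ by a matrix of small piecewise $\Z^s$-norm. For $a_0$, the map $F\mapsto\nabla v$ for the Dirichlet problem on $\mathbb T^m\times(-1,1)$ is bounded in the piecewise $\Z^s$-norm, by interpolation between non-integer exponents. A Neumann series, convergent in this norm and in $L_2$, gives the assertion.
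\end{proof}

\section{\bf Localization in the time frequency}

Fix an even function $\varphi\in C_c^\infty(-2,2)$ with $\varphi=1$ on $[-1,1]$. For $\La\geq1$, let $S_\La$ be the Fourier multiplier in $t$ with symbol $\varphi(\tau/\La)$, and put $P=P_\La=S_\La-S_{\La/2}$. The symbol of $P$ is supported in $\La/2\leq|\tau|\leq2\La$ and equals $1$ at $\pm\La$. We write $O(E)$ for a function whose supremum norm is at most $CE$, with $C$ independent of $\La$. A bounded function $f$ belongs to $\Z^s_t$ iff $Pf=O(\La^{-s})$ for large $\La$, and then $f-S_\La f=O(\La^{-s})$.

A bounded continuous function $\rho$ is called \emph{localized} if its Fourier transform in $t$ is supported in $\La/4\leq|\tau|\leq4\La$. In that case $\partial_t\rho=O(\La\|\rho\|)$, and $\rho$ has a primitive in $t$ that is $O(\La^{-1}\|\rho\|)$. If $K$ is convolution in time with $\La k(\La\,\cdot)$ for a Schwartz function $k$, then
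\begin{equation}
\label{comm}
\|K(fg)-fKg\|\leq C\La^{-a}[f]_a\|g\|,\qquad0<a\leq1.
\end{equation}

\subsection{\bf Products and compositions}
Put $\cR(f,g):=P(fg)-fPg-gPf$.

\begin{lem}
\label{para}
{\rm(a)} Let $f\in\Z_t^{s_1}$, $g\in\Z_t^{s_2}$, and $a_j\in(0,1)$ with $a_j\leq s_j$. Then
$$\cR(f,g)=O(\La^{-s_1-a_2}+\La^{-s_2-a_1}).$$
{\rm(b)} Let $r>1$, $0<s\leq r$ and $0<\delta<\min(s,1)\min(r-1,1)$. If $F\in\Z^r(\R)$ and $f\in\Z^s_t$ is real valued, then
$$PF(f)-F'(f)Pf=O\big(\|F\|_{\Z^r}\La^{-\min(r,s+\delta)}\big).$$
Both assertions also hold with $\La^{-1}\partial_tP$ in place of $P$.
\end{lem}

\begin{proof}
We use only that the symbol is a fixed smooth function of $\tau/\La$ supported in $\La/2\leq|\tau|\leq2\La$. This accounts for the last sentence.

(a) Let $f_+=f-S_{\La/8}f$, and define $g_+$ likewise. Since $P$ annihilates $S_{\La/8}f$, $S_{\La/8}g$ and their product,
$$\cR(f,g)=\big(P(fg_+)-fPg_+\big)+\big(P(gf_+)-gPf_+\big)-P(f_+g_+).$$
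Now apply \eqref{comm}.

(b) We may assume $\|F\|_{\Z^r}=1$. Suppose first that $s\leq1$. Choose $a<s$ and $b<\min(r-1,1)$ with $a(1+b)\geq s+\delta$. Then
$$|F(f(t'))-F(f(t))-F'(f(t))(f(t')-f(t))|\leq C|t-t'|^{a(1+b)}.$$
We integrate against the kernel of $P$, which has mean zero, and obtain the assertion.

Let $s>1$, and put $G=S_\La F$, $g=S_\La f$. As $F'$ is $\delta$-H\"older continuous,
$$F(f)=G(g)+F'(f)(f-g)+O(\La^{-r}+\La^{-s-\delta}).$$
By \eqref{comm}, $P(F'(f)(f-g))=F'(f)P(f-g)+O(\La^{-s-\delta})$. It remains to estimate $PG(g)-F'(f)Pg$. Fix an integer $N>r^2$ and write $P=\La^{-N}K\partial_t^N$, with $K$ as in \eqref{comm}. The function $\partial_t^NG(g)-G'(g)\partial_t^Ng$ is a linear combination of terms
$$G^{(k)}(g)\,\partial_t^{n_1}g\cdots\partial_t^{n_k}g,\qquad k\geq2,\quad n_j\geq1,\quad n_1+\dots+n_k=N.$$
We have $\partial_t^ng=O(\La^{n-1})$ for $n\geq1$, and $\partial_t^ng=O(\La^{n-s})$ for $n>s$. If $k>r$, then $G^{(k)}=O(\La^{k-r})$, so the term is $O(\La^{N-r})$. If $k\leq r$, then some $n_j$ exceeds $s$ and $G^{(k)}=O(\La^{k-1-\delta})$, so the term is $O(\La^{N-s-\delta})$. Finally $G'(g)=F'(f)+O(\La^{-\delta})$, and \eqref{comm} yields
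$$\La^{-N}K(G'(g)\partial_t^Ng)=F'(f)Pg+O(\La^{-s-\delta}).$$
This proves (b).
\end{proof}

\subsection{\bf A model transmission problem}
Let $\partial_t^{1/2}$ be the multiplier with symbol $(i\tau)^{1/2}$, that is,
\begin{equation}
\label{marchaud}
\partial_t^{1/2}\rho(t)=\frac1{2\sqrt\pi}\int_0^\infty\frac{\rho(t)-\rho(t-s)}{s^{3/2}}\,ds.
\end{equation}
For a constant symmetric positive definite matrix $A$ and constants $c_i,d_i>0$, consider
\begin{equation}
\label{model}
\left\{\begin{aligned}
c_i\partial_tv-\dv J&=f,\qquad J=A\nabla v+F+\dv M,&&\text{in }\R\times\HH_i,\\
v_i&=d_iw+g_i&&\text{for }z=0,\\
\jump{J\cdot\e}&=\partial_t\rho+q&&\text{for }z=0.
\end{aligned}\right.
\end{equation}
Here $M$ is matrix valued. All functions, as well as $\nabla v$, $\nabla M$ and $\nabla\rho$, are assumed to be bounded and piecewise continuous.

\begin{prop}
\label{trans}
Suppose that $v,w,\rho$ are localized and satisfy \eqref{model}. For $\beta\in(0,1)$ put
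$$E=\La^{-1}\|f\|+\La^{-1/2}(\|F\|+\|q\|)+\|g_1\|+\|g_2\|+\|M\|^{1-\beta}\|\nabla M\|^\beta,$$
and let $1/b=(\e\cdot A\e)^{1/2}(d_1\sqrt{c_1}+d_2\sqrt{c_2})$. Then
$$\|v\|\leq C(E+\La^{1/2}\|\rho\|),\qquad\|w+b\,\partial_t^{1/2}\rho\|\leq C(E+\|\nabla\rho\|).$$
The constant $C$ is locally uniform in $A$, $c_i$, $d_i$.
\end{prop}

\begin{proof}
A linear change of $X$ with last component $z/(\e\cdot A\e)^{1/2}$ reduces the assertion to $A=I$. Passing to the variables $(\La t,\La^{1/2}X)$ and to the unknown $\La^{1/2}\rho$, we may also assume $\La=1$; this only decreases $\|\nabla M\|$. Finally, we apply to \eqref{model} a smooth multiplier in $\tau$ that equals $1$ for $1/4\leq|\tau|\leq4$. So we may assume that all data have time frequencies in $1/8\leq|\tau|\leq8$.

(i) Let $n(\tau,\xi)$ be smooth, compactly supported in $\tau$, and a symbol of order $-1$ in $\xi$. By dyadic decomposition in $\xi$, its inverse Fourier transform is integrable and has a finite first moment. Put
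$$\omega_i=(c_i\partial_t-\Delta_x)^{1/2},\qquad\omega=d_1\omega_1+d_2\omega_2,\qquad H_i=c_i\partial_t-\Delta_X.$$
On the functions under consideration, $\omega_i^{-1}$, $\omega^{-1}$, $\omega^{-1}\partial_t$, $\omega_i\omega^{-1}-(d_1+d_2)^{-1}$ and $H_i^{-1}$ are therefore convolutions with such kernels. Moreover, $e^{-|z|\omega_i}$ is a contraction in the supremum norm, because it is the Poisson operator of the heat equation.

(ii) Let $q_i$ be the outer normal component of $J$ on $\partial\HH_i$, so that $q_1+q_2=-\partial_t\rho-q$. Fix $i$. Extend $v$ and $f$ from $\HH_i$ by even reflection, and reflect the vector field $\tilde F=F+\dv M$ accordingly. Then
$$H_iv=f+\dv\tilde F+2q_i\delta_{\{z=0\}},$$
and hence
$$v=e^{-|z|\omega_i}\omega_i^{-1}q_i+H_i^{-1}f+(1+H_i^{-1})(1+H_i)^{-1}\dv\tilde F.$$
With the Gaussian kernel $p_s$ of $\R^{m+1}$,
$$(1+H_i)^{-1}\dv\tilde F\,(t)=\int_0^\infty e^{-s}\,\nabla p_s*\tilde F(t-c_is)\,ds.$$
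The contribution of $F$ to the convolution is at most $Cs^{-1/2}\|F\|$, and that of $\dv M$ is at most $Cs^{-1/2}\|\nabla M\|$. The latter is also at most $Cs^{-1}\|M\|$. Indeed, we may integrate by parts in each half-space and use
$$\int_{\R^{m+1}}|\nabla^2p_s|+\int_{\{z=0\}}|\nabla p_s|\leq Cs^{-1}.$$
So it is bounded by $Cs^{-1+\beta/2}\|M\|^{1-\beta}\|\nabla M\|^\beta$, which is integrable at $s=0$. We conclude that
$$v=e^{-|z|\omega_i}\omega_i^{-1}q_i+O(E)\quad\text{in }\R\times\bar\HH_i.$$

(iii) Taking traces gives $\omega_i^{-1}q_i=d_iw+O(E)$, and therefore $\|v\|\leq C(\|w\|+E)$. We apply $\omega_i\omega^{-1}$ to the trace relation and sum over $i$. This yields
$$w=-\omega^{-1}\partial_t\rho+O(E),$$
and the first estimate follows. At $\xi=0$ the symbol of $\omega^{-1}\partial_t$ is $b(i\tau)^{1/2}$. Since the kernel has a finite first moment, $\omega^{-1}\partial_t\rho=b\,\partial_t^{1/2}\rho+O(\|\nabla\rho\|)$. This gives the second estimate.
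\end{proof}

\subsection{\bf Estimates on the interface}

\begin{lem}
\label{maxp}
If $\rho=\rho(t)$ is real and localized, and $\rho(t_*)=\|\rho\|$, then $\partial_t^{1/2}\rho(t_*)\geq c\La^{1/2}\|\rho\|$ with an absolute constant $c>0$.
\end{lem}

\begin{proof}
The integral of $\rho$ over any interval is at most $C\La^{-1}\|\rho\|$. Put $L=2C/\La$. At $t=t_*$ the integrand in \eqref{marchaud} is nonnegative, and its integral over $(0,L)$ is at least $L^{-3/2}(L/2)\|\rho\|$.
\end{proof}

\begin{lem}
\label{surface}
Let $a\geq0$ be bounded on $\R\times\R^m$, Lipschitz in $x$ and $1/2$-H\"older in $t$. Let $B$ be bounded, H\"older continuous and uniformly positive definite. Suppose that $\rho$ is localized, that $\nabla^2\rho$ is continuous, and put $G=a\partial_t\rho-B:\nabla^2\rho$.
\begin{itemize}
\item[(a)] $\|\nabla\rho\|\leq C(\La^{1/3}\|\rho\|+\La^{-1/3}\|G\|)$.
\item[(b)] If $\inf a>0$, then $\|\rho\|\leq C\La^{-1}\|G\|$ for large $\La$.
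\end{itemize}
\end{lem}

\begin{proof}
(a) Fix $(t_*,x_*)$, put $a_*=a(t_*,x_*)$ and $\varrho=\La^{-1/3}$, and let $N$ be a large constant. If $a_*\leq N\varrho$, then $|B:\nabla^2\rho|\leq\|G\|+C\varrho\La\|\rho\|$ for $t=t_*$ and $|x-x_*|<\varrho$. The interior elliptic gradient estimate gives
$$|\nabla\rho(t_*,x_*)|\leq C(\varrho^{-1}\|\rho\|+\varrho\|G\|+\varrho^2\La\|\rho\|).$$
If $a_*>N\varrho$, substitute $t=t_*+a_*\varrho^2t'$ and $x=x_*+\varrho x'$. On the unit cylinder the coefficient $a/a_*$ of $\partial_{t'}$ differs from $1$ by at most $C/N$ in a H\"older norm. The interior parabolic $L_p$-estimate with $p>m+2$ and the Sobolev embedding give $\varrho|\nabla\rho(t_*,x_*)|\leq C(\|\rho\|+\varrho^2\|G\|)$. In both cases (a) follows.

(b) The same parabolic estimate, on cylinders of any radius $\varrho\leq1$, shows that $[\rho]_{1/2}\leq C(\varrho^{-1}\|\rho\|+\varrho\|G\|)$. Since $\rho$ is localized, $\|\rho\|\leq C\La^{-1/2}[\rho]_{1/2}$. Take $\varrho=N\La^{-1/2}$ with $N$ large.
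\end{proof}

\section{\bf Regularity of solutions to the Stefan problem}

In this section we assume the hypotheses of Theorem~\ref{main} and work with \eqref{flat}. Put $\delta=\alpha/16$. We say that $(H_s)$ holds if, near the origin,
$$\vt\in\Z^s_t,\qquad h\in\Z_t^{s+1/2},\qquad\nabla h\in\Z_t^{s+\delta},\qquad\nabla^2h\in\Z_t^{s-1/2-\delta}.$$
A classical solution satisfies $(H_s)$ with $s=1/2+4\delta$. The main step is the following.

\begin{prop}
\label{step}
Let $1/2+4\delta\leq s\leq r$ and $s'=\min(r,s+\delta)$. Then $(H_s)$ implies $(H_{s'})$. If $\gamma(\vt(0))>0$, it also implies $h\in\Z_t^{s+1}$ near the origin.
\end{prop}

The proof occupies the next three subsections. Throughout, $\La$ is large and $\ve:=\La^{-s'}\geq\La^{-s-\delta}$.

\subsection{\bf Linearization}
We first make all functions globally defined. Multiply $h$ by a cutoff function, and then replace $\vt$ by $\vt(0)+\chi_0(\vt-\vt(0))$, where the cutoff function $\chi_0$ has very small support. Now $(H_s)$ and the H\"older bounds of a classical solution hold globally, while \eqref{flat} still holds near the origin. On $z=0$ define
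$$\ell_1=W\,l(\vt)/\vt-\gamma'(\vt)h_t,\qquad\ell_2=l(\vt)-2\gamma(\vt)W^{-1}h_t.$$
If $\gamma(\vt(0))=0$, then $\gamma'(\vt(0))=0$ because $\gamma\geq0$, and $l(\vt(0))\neq0$ by \eqref{nondeg}. By the choice of $\chi_0$ we can therefore arrange that
\begin{equation}
\label{alt}
\inf\gamma(\vt)>0\quad\text{if }\gamma(\vt(0))>0,\qquad\inf\ell_1\ell_2>0\quad\text{if }\gamma(\vt(0))=0.
\end{equation}
Let $\chi\in C_c^\infty(\R^{m+2})$ equal $1$ near the origin and be supported where \eqref{flat} holds. Put
$$\tilde u=\chi u,\quad\tilde e=\chi e,\qquad v=P\tilde u,\quad w=P(\chi\vt),\quad\rho=P(\chi|_{z=0}\,h).$$
By $(H_s)$,
\begin{equation}
\label{apriori}
v,w=O(\La^{-s}),\qquad\rho=O(\La^{-s-1/2}),\qquad\nabla\rho=O(\ve).
\end{equation}
Lemma~\ref{para}(a), with $a_1=1/2+2\delta$ and $a_2=\delta$, gives
\begin{equation}
\label{rule}
\cR(f,g)=O(\ve)\qquad\text{for }f\in\Z^s_t,\quad g\in\Z_t^{s-1/2-\delta}.
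\end{equation}
In particular $P(\chi g)=\chi Pg+O(\ve)$ for such $g$. Hence $\chi Ph_t=\partial_t\rho+O(\ve)$ and $\chi P\nabla^2h=\nabla^2\rho+O(\ve)$. For $F\in\Z^r$, Lemma~\ref{para}(b) shows that $F(\vt)\in\Z^s_t$ and
\begin{equation}
\label{chain}
P(\chi F(\vt))=F'(\vt)w+O(\ve),\qquad\partial_tP(\chi F(\vt))=F'(\vt)\partial_tw+O(\La\ve).
\end{equation}

(i) \emph{The Gibbs-Thomson law.} Multiply the second line of \eqref{flat} by $\chi$ and apply $P$. Since $B,W\in\Z_t^{s+\delta}$, we have $PB,PW=O(\ve)$. So \eqref{rule} and \eqref{chain} yield
\begin{equation}
\label{GT}
\gamma(\vt)\partial_t\rho-B:\nabla^2\rho=\ell_1w+O(\ve)\qquad\text{for }z=0.
\end{equation}

(ii) \emph{The bulk equation.} The first line of \eqref{flat} gives
$$\partial_t\tilde e-h_t\partial_z\tilde e-\dv(A\nabla\tilde u-2uA\nabla\chi)=(\chi_t-h_t\chi_z)e+u\dv(A\nabla\chi).$$
The right-hand side lies in $\Z_t^{s-1/2-\delta}$, so its image under $P$ is $O(\La\ve)$. As $h$ is independent of $z$,
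$$P(h_t\partial_z\tilde e)=\partial_z\tilde e\,Ph_t+\partial_z\big(h_tP\tilde e+\cR(\tilde e,h_t)\big).$$
The first term on the right is $O(\La\ve)$, and the bracket is $O(\La^{-s})$. Define
$$J=P(A\nabla\tilde u)-2P(uA\nabla\chi)+\big(h_tP\tilde e+\cR(\tilde e,h_t)\big)\e=P(A\nabla\tilde u)+O(\La^{-s}).$$
With $c_i=\kappa_i(\vt)/d_i(\vt)$, we infer from \eqref{chain} that
\begin{equation}
\label{bulk}
c_i\partial_tv-\dv J=O(\La\ve),\qquad v=d_i(\vt)w+O(\ve)\qquad\text{in }\R\times\HH_i.
\end{equation}
Next put $M=P(A\tilde u)-\tilde uPA=Av+\cR(A,\tilde u)$. This matrix is symmetric, and
$$\dv M=P(A\nabla\tilde u)-(PA)\nabla\tilde u+v\dv A+\cR(\tilde u,\dv A).$$
The gradients of $A$ and $\tilde u$ are bounded. By \eqref{rule}, and by Lemma~\ref{para}(a) with $a_1=a_2=1/2$, we obtain
\begin{equation}
\label{JM}
J=\dv M+F,\quad F=O(\La^{-s}),\quad M=Av+O(\La^{-s-1/2}),\quad\nabla M=O(1).
\end{equation}

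(iii) \emph{The Stefan law.} The last line of \eqref{flat} gives
$$\jump{J\cdot\e}=P\big(\chi\,l(\vt)h_t-\chi\gamma(\vt)W^{-1}h_t^2\big)+O(\La^{-s}).$$
The factors $l(\vt)$ and $\gamma(\vt)W^{-1}$ lie in $\Z^s_t$. Lemma~\ref{para}(a) with $a_1=a_2=\delta$ shows that $P(h_t^2)=2h_tPh_t+O(\La^{1/2}\ve)$. Thus
\begin{equation}
\label{flux}
\jump{J\cdot\e}=\ell_2\partial_t\rho+O(\La^{1/2}\ve).
\end{equation}

\subsection{\bf Freezing of the coefficients}
We claim that
\begin{equation}
\label{key}
\|w\|\leq C(\ve+\La^{1/2}\|\rho\|),\qquad w|_{z=0}=-b\,\ell_2\,\partial_t^{1/2}\rho+O(\ve),
\end{equation}
where $b=b(t,x)$ lies between two positive constants.

Fix any point $(t_*,X_*)$, and mark the values of coefficients at this point by a star. Let $\zeta_0$ be a real Schwartz function on $\R^{m+2}$ with compactly supported Fourier transform and $\zeta_0(0)=1$. Put
$$\zeta(t,X)=\zeta_0\big(\La^{1/4}(t-t_*,X-X_*)\big).$$
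Then $\zeta v$, $\zeta w$ and $\zeta\rho$ are localized. Each of the coefficients $g=A$, $c_i$, $d_i(\vt)$, $\ell_2$ is H\"older continuous in all variables with exponent $\alpha/2$. Hence $\zeta(g-g^*)=O(\La^{-2\delta})$, uniformly in $(t_*,X_*)$.

Let $\hat J=\zeta J-M\nabla\zeta$ and $\hat M=\zeta(M-A^*v)$. By \eqref{JM},
\begin{align*}
\hat J&=A^*\nabla(\zeta v)+(\zeta F-2M\nabla\zeta)+\dv\hat M,\\
\dv\hat J&=\zeta\dv J+F\cdot\nabla\zeta-M:\nabla^2\zeta=\zeta\dv J+O(\La^{1/2-s}).
\end{align*}
Here $\zeta F$ and $M\nabla\zeta$ are $O(\La^{1/4-s})$, while $\hat M=O(\La^{-s-2\delta})$ and $\nabla\hat M=O(1)$. From \eqref{apriori}, \eqref{bulk} and \eqref{flux} we now get
\begin{align*}
c_i^*\partial_t(\zeta v)-\dv\hat J&=O(\La\ve)&&\text{in }\R\times\HH_i,\\
\zeta v_i&=d_i^*\zeta w+O(\ve)&&\text{for }z=0,\\
\jump{\hat J\cdot\e}&=\partial_t(\ell_2^*\zeta\rho)+O(\La^{1/2}\ve)&&\text{for }z=0.
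\end{align*}
Choose $\beta>0$ with $(1-\beta)(s+2\delta)\geq s+\delta$. Then Proposition~\ref{trans} applies with $E\leq C\ve$. Moreover $\nabla(\zeta\rho)=O(\ve)$ by \eqref{apriori}, and
$$\partial_t^{1/2}(\zeta\rho)=\zeta\partial_t^{1/2}\rho+O(\La^{-1/4}\|\rho\|)$$
by \eqref{comm}. We evaluate the two estimates of Proposition~\ref{trans} at $(t_*,X_*)$, the second one when $X_*$ lies on $z=0$. In view of the second relation in \eqref{bulk}, this proves \eqref{key}.

\subsection{\bf Regularity in time}
\begin{proof}[Proof of Proposition~\ref{step}]
We first show that
\begin{equation}
\label{rho}
\|\rho\|\leq C\La^{-1/2}\ve.
\end{equation}
Case 1: $\gamma(\vt(0))>0$. The right-hand side of \eqref{GT} is $O(\La^{-s})$. By \eqref{alt} and Lemma~\ref{surface}(b), $\rho=O(\La^{-s-1})$. This proves \eqref{rho} and the last assertion of the proposition.

Case 2: $\gamma(\vt(0))=0$. By \eqref{GT} and \eqref{key},
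$$\gamma(\vt)\partial_t\rho-B:\nabla^2\rho+b\,\ell_1\ell_2\,\partial_t^{1/2}\rho=O(\ve).$$
Since $\rho$ vanishes at infinity, $|\rho|$ attains its maximum. Replacing $\rho$ by $-\rho$ if necessary, we find a point where $\rho=\|\rho\|$. There $\partial_t\rho=0$ and $B:\nabla^2\rho\leq0$. So \eqref{rho} follows from \eqref{alt} and Lemma~\ref{maxp}.

In both cases \eqref{key} now gives $w=O(\ve)$. Thus the right-hand side of \eqref{GT} is $O(\ve)$, and Lemma~\ref{surface}(a) yields $\nabla\rho=O(\La^{-1/6}\ve)$. Finally, $B:\nabla^2\rho=O(\La^{1/2}\ve)$ by \eqref{GT} and \eqref{rho}. As $\rho(t,\cdot)$ is supported in a fixed compact set, the elliptic $L_p$-estimate gives
$$\|\nabla^2\rho(t,\cdot)\|_{L_p}\leq C_p\La^{1/2}\ve,\qquad1<p<\infty.$$
Moreover $\nabla^2\rho(t,\cdot)$ is bounded in $C^\alpha$. Interpolating with $p$ large, we get $\nabla^2\rho=O(\La^{1/2+\delta}\ve)$. These four estimates imply $(H_{s'})$ on the set where $\chi=1$.
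\end{proof}

\subsection{\bf Regularity in space}
\begin{proof}[Proof of Theorem~\ref{main}]
All statements refer to a neighborhood of the origin, which shrinks finitely many times. Iterating Proposition~\ref{step}, we obtain
\begin{equation}
\label{time}
\vt\in\Z^r_t,\qquad h\in\Z_t^{r+1/2},\qquad\text{and}\quad h\in\Z_t^{r+1}\ \text{ if }\gamma(\vt(0))>0.
\end{equation}
Put $\hat r=r$ unless we are in the second situation of (c), and let $\eta=(r-1)/(r+1/2)\in(0,1)$. Since $(r+2)/(r+1/2)=2-\eta$, it follows from \eqref{mixed} that
\begin{equation}
\label{ht}
h\in\Z_X^{a+2},\quad0<a\leq r\quad\Longrightarrow\quad h_t\in\Z_X^{a+\eta}.
\end{equation}
Suppose that $\vt\in\Z^s_X$ for some $s\in(1,\hat r]$, as is the case for $s=1+\alpha$.

(i) We show that $h\in\Z_X^{s+2}$. Differentiation of the Gibbs-Thomson law gives
$$\dv(W^{-1}B\nabla\partial_jh)=\partial_j\big(\gamma(\vt)W^{-1}h_t-\jump{\psi(\vt)}\big).$$
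Let $h\in\Z_X^{a+2}$ with $0<a<s$. Then the coefficient matrix and the bracket lie in $\Z_X^{\min(s,a+\eta)}$. For $s\leq r$ this follows from \eqref{ht}. For $s>r$ we use instead that $\gamma\equiv0$ and $\jump{\psi}\in\Z^{r+1}$. Proposition~\ref{schauder}, in the case without interface, yields $h\in\Z_X^{2+\min(s,a+\eta)}$. We start from $a=\alpha$ and iterate.

(ii) Let $s_1=\min(s,r)$. For fixed $t$, \eqref{flat} gives
$$\dv(d(\vt)A\nabla\vt)=(\partial_te-h_t\partial_ze)+\big(l(\vt)h_t-\gamma(\vt)W^{-1}h_t^2\big)\delta_{\{z=0\}}.$$
By (i) and \eqref{ht}, $h_t\in\Z_X^{s_1}$. Since $e\in\Z^r_t\cap\Z_X^{s_1}$, the first bracket lies in $\Z_X^{s_1-1}$ by \eqref{mixed}. The second bracket lies in $\Z_X^{s_1}$. The coefficient matrix lies in $\Z_X^{\min(s,\hat r-1)}$, and this exponent is at most $s_1$. Proposition~\ref{schauder} yields $\vt\in\Z_X^{\min(s+1,\hat r)}$.

Repeating (i) and (ii), we arrive at $\vt\in\Z_X^{\hat r}$ and $h\in\Z_X^{\hat r+2}$. This proves (c). Together with \eqref{time} it proves (a), and it shows that $\vt$ is piecewise $\Z^r$ in $(t,X)$. Now (b) follows from $\theta(t,x,y)=\vt(t,x,y-h(t,x))$.
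\end{proof}

\section{\bf Optimality of the exponents}

Fix $r>1$ and $0<\alpha<\min(1,r-1)$. Let $\La_j=2^{j!}$ and
$$f(\theta)=\sum_{j\geq j_0}\La_j^{-r}\big(\cos(\La_j(\theta-1))-1\big),$$
where $j_0$ is so large that $|f|,|f'|\leq1/2$. Then $f\in\Z^r$ and $f(1)=f'(1)=0$. We take $\Omega=\{|X|<2\}$, $\sigma=\kappa_2=d_2=1$, and
$$\kappa_1=1+\mu_1f',\qquad d_1=1+\mu_2f',\qquad\gamma=\gamma_0(1+\mu_3f).$$
Here $\gamma_0\in\{0,1\}$, one of the $\mu_j$ equals $1$ and the other two vanish, and $\mu_3=1$ is allowed only if $\gamma_0=1$. The free energies are chosen such that $\psi_i''=-\kappa_i/\theta$ and $\jump{\psi(1)}=\jump{\psi'(1)}=1$. These laws satisfy \eqref{laws}. The temperature $\theta=1$ and the unit sphere $\Sigma$ form an equilibrium.

\subsection{\bf A special solution}
The roughness of the laws is felt most strongly where the temperature changes in time while its gradient vanishes. We construct a solution with such a point on the interface.

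\begin{lem}
\label{special}
There is a radial classical solution of \eqref{stefan} on an interval around some time $t_0$, arbitrarily close to the equilibrium, with the following properties. In each phase $D(\theta)$ is of class $C^{1+\alpha/2,2+\alpha}$ up to the interface $\{|X|=R(t)\}$. At $t=t_0$ we have $\partial_\nu\theta_1=0$ on the interface, $\dot R\neq0$, and $\frac d{dt}\theta|_{\Gamma(t)}>0$.
\end{lem}

\begin{proof}
Write $R=1+\rho$ and $\theta|_\Gamma=1+w$. Let $v$ be the pull-back of $D(\theta)$ under the map $X\mapsto X+\rho(t)\zeta(|X|)X/|X|$, where $\zeta\in C_c^\infty(0,2)$ equals $1$ near $1$. Let $\mathbb E$ be the space of all $Z=(v,w,\rho)$ on $[0,T]$ such that
\begin{itemize}
\item $v$ is radial, of class $C^{1+\alpha/2,2+\alpha}$ on either side of $\Sigma$, and $\partial_{\nu_\Omega}v=0$;
\item $w\in C^{1+\alpha/2}$, $\dot\rho\in C^{(1+\alpha)/2}$ and $\gamma_0\dot\rho\in C^{1+\alpha/2}$.
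\end{itemize}
The problem reads $\mathbb LZ=\mathbb G(Z)$, where
$$\mathbb LZ=\big(\partial_tv-\Delta v,\ (v_i|_\Sigma-w)_{i=1,2},\ w+\rho-\gamma_0\dot\rho,\ \jump{\partial_\nu v}-\dot\rho\big)$$
takes values in $\mathbb F=C^{\alpha/2,\alpha}\times(C^{1+\alpha/2})^2\times C^{1+\alpha/2}\times C^{(1+\alpha)/2}$. The first factor is again understood on either side of $\Sigma$. For small $Z$,
\begin{equation}
\label{small}
\|\mathbb G(Z)\|_{\mathbb F}\leq C\|Z\|_{\mathbb E}^{1+\alpha}.
\end{equation}
Indeed, let $c_i=(\kappa_i/d_i)\circ D_i^{-1}$. The functions $c_i(v)-1$ and $d_i(1+w)-1$ have $C^{\alpha/2,\alpha}$-norm at most $C\|Z\|_{\mathbb E}^\alpha$. This takes care of the terms $(c_i(v)-1)\partial_tv$ and $D_i(1+w)-w$, and all other terms are quadratically small.

Let a left subscript $0$ mark the functions that keep their regularity when extended by zero to $t<0$. For small $T$, the map $\mathbb L:{}_0\mathbb E\to{}_0\mathbb F$ is an isomorphism. To see this, recall that the Dirichlet problem and the transmission problem for the heat equation are uniquely solvable in these H\"older classes, with bounds uniform in $T\leq1$; see \cite{LSU68,Sol65}.

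If $\gamma_0=0$, a given $\rho\in{}_0C^{1+\alpha/2}$ determines $w$ by the third equation. Two Dirichlet problems then determine $v$, and the last equation gives a new $\rho\in{}_0C^{(3+\alpha)/2}$. If $\gamma_0=1$, a given $\rho\in{}_0C^{(3+\alpha)/2}$ determines $v$ and $w$ through a transmission problem, and the third equation gives a new $\rho\in{}_0C^{2+\alpha/2}$. Both maps gain regularity, so they are contractions for small $T$.

Given $a,b\in\R$, choose a piecewise smooth radial function $v^0$, supported near $\Sigma$, with
$$v_i^0=0,\qquad\Delta v_i^0=a,\qquad\partial_\nu v_1^0=b,\qquad\partial_\nu v_2^0=b-a\qquad\text{on }\Sigma.$$
Then $Z^*=(v^0+t\Delta v^0,\,at,\,-a(\gamma_0+t))$ satisfies $\mathbb LZ^*\in{}_0\mathbb F$. Hence $Z^*-\mathbb L^{-1}\mathbb LZ^*$ is an element of $\ker\mathbb L$ with $\dot w=a$, $\dot\rho=-a$ and $\partial_\nu v_1|_\Sigma=b$ at $t=0$.

Fix a small $t_0>0$ and put $\lambda(Z)=\partial_\nu v_1(t_0)|_\Sigma$. By continuity, suitable linear combinations $Z^1,Z^2$ of these elements satisfy
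$$\lambda(Z^1)=0,\qquad\lambda(Z^2)=1,\qquad\dot w^1(t_0)>0,\qquad\dot\rho^1(t_0)<0.$$
Let $\xi(t)$ be smooth, zero near $0$, and equal to $1$ on $[t_0/2,T]$. Consider
$$Z\mapsto\ve Z^1+Y-\lambda(Y)Z^2,\qquad Y=\mathbb L^{-1}(\xi\,\mathbb G(Z)).$$
For small $\ve>0$, \eqref{small} shows that this map sends the ball $\|Z-\ve Z^1\|_{\mathbb E}\leq\ve^{1+\alpha/2}$ into itself. In the topology obtained by lowering $\alpha$ the ball is compact. The map has a closed graph in this topology, so it is continuous. By Schauder's theorem it has a fixed point $Z$. This solves $\mathbb LZ=\mathbb G(Z)$ on $[t_0/2,T]$ and satisfies $\lambda(Z)=0$. For small $\ve$ we also have $\dot w(t_0)>0$ and $\dot\rho(t_0)<0$.
\end{proof}

\subsection{\bf Blow-up at the special point}
\begin{proof}[Proof of Theorem~\ref{sharp}]
Take the solution of Lemma~\ref{special} and shift $t_0$ to $0$. Suppose that $\cM$ is of class $\Z^s$ for some $s>r+(1+\gamma_0)/2$. We may assume $s\notin\N$, and then $R\in\Z^s$.

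Let $\vt(t,z)$ be the temperature at radius $R(t)+z$, and put $u=D(\vt)$, $e=\epsilon(\vt)$. By Theorem~\ref{main} these functions lie in $\Z^r_t$ near the origin. They satisfy
\begin{equation}
\label{radial}
\partial_te=\partial_z\Big(\partial_zu+\dot Re+\frac{mu}{R+z}\Big)+\frac{mu}{(R+z)^2},\qquad\jump{\partial_zu}=(l(\vt)-\gamma(\vt)\dot R)\dot R,
\end{equation}
and, for $z=0$,
\begin{equation}
\label{radialGT}
\jump{\psi(\vt)}=1/R+\gamma_0(1+\mu_3f(\vt))\dot R.
\end{equation}
Put $\theta_*=\vt(0,0)$, $a=\partial_t\vt(0,0)>0$, $\kappa_*=\kappa_1(\theta_*)$, $d_*=d_1(\theta_*)$ and $c=\kappa_*/d_*$. Let $\chi(t)$ be a cutoff function equal to $1$ near $0$. With $\La=a\La_j$, define for any function $g$
$$g^j(t,z)=\La_j^r\,\big(P_\La(\chi g)\big)(t/\La,z/\La^{1/2}).$$

(i) \emph{The limit equations.} The functions $\vt^j,u^j,e^j$ and their time derivatives are uniformly bounded. Since $\dot R\in\Z^{s-1}$ and $s-1>r-1/2$, \eqref{radial} gives
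$$\partial_te^j=\partial_z(\partial_zu^j+o(1))+o(1),\qquad\jump{\partial_zu^j}=o(1)$$
in the supremum norm as $j\to\infty$. The bracket is thus uniformly Lipschitz in $z$ on either side. As $u^j$ is bounded, so is $\partial_zu^j$, and then so is $\partial_t\partial_zu^j$ by frequency localization. Hence a subsequence of $u^j$ converges piecewise in $C^1_{\rm loc}$ to a bounded function $U$, with $\partial_zU$ bounded and $\jump{\partial_zU}=0$. We may also assume that $\La_j(\theta_*-1)\to\phi_0$ modulo $2\pi$.

In phase $1$ we have $\partial_zu=0$ and $\partial_tu=d_*a$ at the origin, so \eqref{radial} gives $\partial_z^2u=\kappa_*a$ there. By Taylor's formula,
$$\La_j\big(\vt(t/\La,z/\La^{1/2})-\theta_*\big)\to t+cz^2/2$$
locally uniformly for $z\leq0$. Up to an additive constant,
$$f(\theta)=f_j(\theta)+\La_j^{-r}\cos(\La_j(\theta-1))+o(\La_j^{-r}),$$
where $f_j$ is the sum of the terms with index less than $j$. We have $f_j'\to f'$ uniformly and $\|f_j\|_{\Z^{r+1}}\leq C\La_j^{1/j}$. Apply Lemma~\ref{para}(b) to $f_j$, with $(r+1,r,1/2)$ in place of $(r,s,\delta)$, and apply dominated convergence to the cosine. As the symbol of $P_1$ equals $1$ at $\pm1$, we find
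$$(f(\vt))^j-f'(\theta_*)\vt^j\to Y:=\cos(\phi_0+t+cz^2/2)$$
locally uniformly for $z\leq0$. It follows that $\vt^j$ and $e^j$ converge to limits $\Theta$ and $E$, that $\Theta$ is continuous across $z=0$, and that $\partial_tE=\partial_z^2U$ for $z\neq0$. Moreover,
$$U=d_*\Theta+\mu_2Y,\quad E=\kappa_*\Theta+\mu_1Y\quad(z<0),\qquad U=E=\Theta\quad(z>0).$$
The functions $1/R$ and $\gamma_0\dot R$ have regularity greater than $r$, and $\jump{\psi}\in\Z^{r+1}$. So Lemma~\ref{para} allows us to pass to the limit in \eqref{radialGT}:
\begin{equation}
\label{limGT}
\jump{\psi'(\theta_*)}\Theta=\gamma_0\mu_3\dot R(0)\big(f'(\theta_*)\Theta+Y\big)\qquad\text{for }z=0.
\end{equation}

(ii) \emph{The contradiction.} Put $\hat g(z)=\lim(2L)^{-1}\int_{-L}^Lg(t,z)e^{-it}\,dt$. Since $U$, $\partial_zU$ and $\partial_z^2U$ are bounded, there is a sequence $L\to\infty$ along which these averages converge piecewise in $C^1_{\rm loc}$ for $g=U$. They then converge for $\Theta$ and $E$ as well. Let $\omega=\sqrt{ic}$. Then $\hat Y(z)=\frac12e^{i\phi_0}e^{\omega^2z^2/2}$, and $\hat U$ is a bounded solution of
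$$\hat U''=i\hat U\quad(z>0),\qquad\hat U''-\omega^2\hat U=\omega^2(\mu_1/c-\mu_2)\hat Y\quad(z<0).$$
The first equation gives $\hat U'(0\pm)=-\sqrt i\,\hat\Theta(0)$. We multiply the second by $e^{\omega z}$ and integrate over $(-\infty,0)$. Since $\hat U(0-)=d_*\hat\Theta(0)+\mu_2\hat Y(0)$, the result is
\begin{equation}
\label{response}
-(\sqrt i+\omega d_*)\hat\Theta(0)=\omega\big(\mu_1I/c+\mu_2(1-I)\big)\hat Y(0),
\end{equation}
where
$$I=\omega\int_0^\infty e^{-\omega z+\omega^2z^2/2}\,dz=i\int_0^\infty e^{-iy-y^2/2}\,dy.$$
The second expression is obtained by turning the ray $\omega\R_+$ onto $i\R_+$. Thus $\operatorname{Im}I=\sqrt{\pi/2}\,\exp(-1/2)$, and in particular $I\neq0,1$.

If $\mu_1=1$ or $\mu_2=1$, then \eqref{limGT} gives $\hat\Theta(0)=0$, because $\jump{\psi'(\theta_*)}$ is close to $1$. This contradicts \eqref{response}. If $\mu_3=1$, then \eqref{response} gives $\hat\Theta(0)=0$. This contradicts \eqref{limGT}, because $\dot R(0)\hat Y(0)\neq0$.
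\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Apply Theorem~\ref{main} with $r=k+2$, and with $\hat r=k+3$ if $\gamma\equiv0$. For the last assertion take the examples above with $\mu_1=1$ and $r$ slightly larger than $k+2$. Then $\psi_i\in C^{k+3}$, while $d_i$ and $\gamma$ are constant. The regularity given by $\mathbb E$ shows that the examples are $L_p$-solutions, and their values at $t_0/2$ satisfy the conditions imposed on the initial data in \cite{PSS15}.
\end{proof}

\section{\bf Loss of analyticity}

Let $\Omega=\{|X|<2\}\subset\R^3$, $\sigma=d_i=1$, $\psi_1=-\theta\log\theta$ and $\psi_2=\psi_1+\theta$. Then $\kappa_i=1$ and $\jump{\psi(\theta)}=l(\theta)=\theta$. Let $\mathcal P$ be the real Banach space of bounded holomorphic functions on the strip $|\operatorname{Im}\theta|<1$ that are real on $\R$. We take
$$\gamma(\theta)=(\theta-1)^2\phi(\theta),\qquad\phi\in\mathcal B:=\{\phi\in\mathcal P:\|\phi-1\|\leq1/2\}.$$
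For each $\phi\in\mathcal B$ we construct a solution whose interface temperature crosses the value $1$. We then show that these solutions cannot all be analytic.

\subsection{\bf An Abel equation}
Let $I^{1/2}V(t)=\int_0^t(\pi(t-s))^{-1/2}V(s)\,ds$. The following estimate is independent of $\min a$.

\begin{lem}
\label{abel}
There are absolute constants $c_0,C_0>0$ with the following property. Let $a,F\in C^{3/4}[0,T]$ with $a>0$, $F(0)=0$ and $T^{1/4}[a]_{3/4}\leq c_0$. Then the continuous solution of $aV+\frac12I^{1/2}V=F$ satisfies $V(0)=0$ and $[V]_{1/4}\leq C_0[F]_{3/4}$.
\end{lem}

\begin{proof}
By scaling and linearity we may take $T=1$ and $[F]_{3/4}=1$. Extend $a$ and $F$ continuously by constants to $\R$. Extend $V$ by the Volterra equation for $t>1$, and by zero for $t<0$. The equation shows that $V$ is locally of class $C^{3/4}$, and that
$$\partial_t^{1/2}(aV)+V/2=\partial_t^{1/2}F.$$
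Let $M$ be the maximum of $|V|$ on $[0,3]$, say $V(t)=M$. For $t'<t$ we have $(aV)(t)-(aV)(t')\geq(a(t)-a(t'))M$. So \eqref{marchaud} gives $M/2\leq C+Cc_0M$, and $M\leq C$ if $c_0$ is small.

Let $\chi$ be smooth, with $\chi=1$ for $t\leq1$ and $\chi=0$ for $t\geq2$. Then
$$a\chi V+\tfrac12I^{1/2}(\chi V)=\chi F+\tfrac12\big(I^{1/2}(\chi V)-\chi I^{1/2}V\big).$$
The last term is bounded and Lipschitz, with norm at most $CM$. Let $\rho$ be the localized primitive of $P(\chi V)$; it is a Schwartz function. Applying $P$ and using \eqref{comm}, we get
$$a\partial_t\rho+\tfrac12\partial_t^{1/2}\rho=O(\La^{-3/4}).$$
At a maximum point of $|\rho|$, Lemma~\ref{maxp} yields $\rho=O(\La^{-5/4})$. Hence $P(\chi V)=O(\La^{-1/4})$.
\end{proof}

\subsection{\bf Solutions crossing the zero of $\gamma$}
For a radial solution write $y=|X|$, $U=y\theta$, $V=\dot R$ and $w=\theta|_\Gamma$. The Gibbs-Thomson law reads $w-\gamma(w)V=1/R$. Given this, the remaining equations are
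\begin{equation}
\label{oneD}
\partial_tU-\partial_y^2U=-V\delta_{\{y=R(t)\}},\qquad U(t,0)=0,\qquad2\partial_yU(t,2)=U(t,2).
\end{equation}
Let $N$ be the heat kernel of $(0,2)$ for these boundary conditions, and write
$$N(t,y,y')=(4\pi t)^{-1/2}e^{-(y-y')^2/4t}+N_0(t,y,y').$$
The function $N_0$ is holomorphic, with bounded derivatives of every order, for $0<|t|<2$, $|\arg t|<\pi/6$, and $y,y'$ in a complex neighborhood of $1$. Indeed, its Laplace transform is an explicit combination of reflected exponentials. It is $O(\exp(-c|\lambda|^{1/2}))$ for large $\lambda$ with $|\arg\lambda|\leq3\pi/4$.

Let $g(t,y)$ solve \eqref{oneD} without source, with a nonzero initial value $0\leq g_0\in C_c^\infty(3/2,2)$. Near $y=1$ it is smooth for $t\geq0$ and vanishes at $t=0$. It is analytic and positive there for $t>0$. We prescribe
$$R(0)=R_0:=1-c_*\ve,\qquad U(0,y)=y/R_0+\ve g_0(y),$$
where $c_*\in\R$ and the small number $\ve>0$ will be fixed below. With $R(t)=R_0+\int_0^tV$, the problem becomes
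\begin{equation}
\label{IE}
\begin{aligned}
\Phi(V,\phi)&:=\gamma(w)V-w+1/R=0,\\
R(t)w(t)&:=R(t)/R_0+\ve g(t,R(t))-\int_0^tN(t-s,R(t),R(s))V(s)\,ds.
\end{aligned}
\end{equation}
Let $\cV=\{V\in C^{1/4}[0,T]:V(0)=0,\ [V]_{1/4}\leq\ve\}$, where $T\leq1$. By the classical H\"older estimates and jump relations for single layer heat potentials, a solution $V\in\cV$ of \eqref{IE} gives a classical solution of \eqref{stefan}. Its temperature is close to $1$. By Theorem~\ref{main}, its interface is $C^\infty$ for $0<t<T$.

\begin{lem}
\label{cross}
One can choose $T,c_*,\ve$ and a compact interval $J\subset(0,T)$ such that the following holds for every $\phi\in\mathcal B$. Equation \eqref{IE} has a solution $V\in\cV$. For each such solution, $w-1$ has a first zero $t_0$, which lies in the interior of $J$, and $V(t_0)\neq0$.
\end{lem}

\begin{proof}
Given $V\in\cV$, define $w$ by the second line of \eqref{IE}. Put $a=R\gamma(w)\geq0$ and
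$$F=R/R_0-1+\ve g(t,R)-\int_0^tN_1(t,s)V(s)\,ds,$$
where $N_1(t,s)=N(t-s,R(t),R(s))-(4\pi(t-s))^{-1/2}$. Then $Rw=1+F-\frac12I^{1/2}V$, and \eqref{IE} is equivalent to $aV+\frac12I^{1/2}V=F$.

Since $|R(t)-R(s)|\leq|t-s|$, we have $|N_1|\leq C$ and $|\partial_tN_1|\leq C(t-s)^{-1/2}$. Hence $F(0)=0$ and $\|\dot F\|\leq C\ve$, so that $[F]_{3/4}\leq CT^{1/4}\ve$. It follows also that $[w]_{3/4}+[a]_{3/4}\leq C\ve$. Here $C$ is independent of $T$, $\phi$ and $c_*$, provided $\ve$ and $|c_*|\ve$ are small. Fix $T$ with $C_0CT^{1/4}\leq1$.

For $n\in\N$, map $V$ to the solution $\tilde V$ of $(a+1/n)\tilde V+\frac12I^{1/2}\tilde V=F$. For small $\ve$, Lemma~\ref{abel} shows that this is a continuous self-map of the compact convex set $\cV\subset C[0,T]$. It has a fixed point. Any limit point of these fixed points as $n\to\infty$ solves \eqref{IE}.

As $\ve\to0$, every uniform limit point $V^0$ of $V/\ve$ solves the Abel equation
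$$\int_0^t(N(t-s,1,1)-1)V^0(s)\,ds=g(t,1).$$
This equation has at most one continuous solution, and it involves neither $\phi$ nor $c_*$. By compactness, $V/\ve\to V^0$ in $C[0,T]$, uniformly over all $\phi$ and all solutions in $\cV$. Moreover $V^0\not\equiv0$.

By Sard's theorem the function $t\mapsto\int_0^tV^0$ attains a regular value $c_*$ different from its values at $0$ and $T$. With this choice, $(R-1)/\ve\to\int_0^tV^0-c_*$ in $C^1[0,T]$. So for small $\ve$ the function $R-1$ has zeros, they are all simple, and they lie in the interior of a fixed compact interval $J\subset(0,T)$. Finally, $w-1$ has the same zeros, because
$$(w-1)\big(1-(w-1)\phi(w)V\big)=1/R-1$$
and the second factor is close to $1$.
\end{proof}

\subsection{\bf An index argument}
\begin{proof}[Proof of Theorem~\ref{nonanalytic}]
Suppose that for every $\phi\in\mathcal B$ all solutions in Lemma~\ref{cross} are real analytic on $(0,T)$. Let $\mathcal B_n$ be the set of $\phi$ for which \eqref{IE} has a solution $V\in\cV$ such that $V|_J$ extends holomorphically to the complex $1/n$-neighborhood of $J$, with bound $n$. These sets are closed, by the theorems of Arzel\`a-Ascoli and Montel. By Baire's theorem some $\mathcal B_n$ contains an open ball of $\mathcal P$. Let $\phi$ be its center, $V$ a corresponding solution, and $t_0$ the first zero of $w-1$.

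(i) \emph{Complex times.} By the first line of \eqref{IE} and the implicit function theorem, $w$ is holomorphic near $t_0$, and $\dot w(t_0)=-V(t_0)\neq0$. For small $\eta>0$, let $S$ be the closed triangle with vertices $t_1:=t_0-\eta$ and $t_0+\eta\pm i\eta$, and put $\cD=[0,t_1]\cup S$. We choose $\eta$ so small that $V\neq0$ on $S$, that $w$ is injective near $S$, and that
$$w([0,t_1])\cap w(S)=\{w(t_1)\}.$$
The last property can be achieved because $w-1$ has a constant sign on $[0,t_0)$, and because near $t_0$ the function $w$ is real only on the real axis.

Let $\cA$ be the real Banach space of continuous functions on $\cD$ that are holomorphic in the interior of $S$ and real on $\cD\cap\R$. Let $\cA_0$ be the subspace of functions vanishing on $[0,t_1]$. For $t\in S$ we take the integrals in \eqref{IE} along $[0,t_1]\cup[t_1,t]$. On this path $|\arg(t-s)|<\pi/6$ and $|R(t)-R(s)|\leq C|t-s|$. Thus $\Phi$ is a $C^1$-map from a neighborhood of $(V,\phi)$ in $\cA\times\mathcal P$ into $\cA$. By the identity theorem $\Phi(V,\phi)=0$ on $\cD$.

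(ii) \emph{The linearization.} Differentiating \eqref{IE}, and changing the order of integration in the terms that contain the variation of $R$, we find
$$L:=\partial_V\Phi(V,\phi)=\gamma(w)+K,\qquad K\tilde V(t)=\int_0^tk(t,s)\tilde V(s)\,ds,$$
where
\begin{equation}
\label{kernel}
k(t,s)=\frac{1-\gamma'(w(t))V(t)}{R(t)}\,(4\pi(t-s))^{-1/2}+k_0(t,s)
\end{equation}
and $k_0$ is bounded and continuous. The operator $K$ is compact on $\cA$. Indeed, by Cauchy's theorem the integrals for two nearby points $t,t'$ may be taken along paths, with directions in the sector $|\arg|<\pi/6$, that coincide except for final segments of length at most $C|t-t'|$. Hence $K$ maps bounded sets to equicontinuous ones.

The function $\gamma(w)$ equals $(t-t_0)^2$ times a function without zeros on $\cD$. Multiplication by it is injective, and its range has codimension $2$. Therefore $L$ is a Fredholm operator of index $-2$, both on $\cA$ and on the invariant subspace $\cA_0$.

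If $L\tilde V=0$ on $[0,t']$ for some $t'<t_0$, then $\tilde V=0$ there by Gronwall's inequality, since $\gamma(w)>0$ on $[0,t']$. So $L$ is injective on $\cA$, and $L\tilde V\in\cA_0$ implies $\tilde V\in\cA_0$. For the same reason, every solution of \eqref{IE} in $\cV$ for our $\phi$ agrees with $V$ on $[0,t_0)$.

(iii) \emph{The range of $L$.} Let $\tilde\phi\in\mathcal P$. For large $j$ we have $\phi_j=\phi+\tilde\phi/j\in\mathcal B_n$. Let $V_j$ be corresponding solutions. By compactness and the uniqueness just noted, $V_j\to V$ in $\cA$. The identity theorem gives $\Phi(V_j,\phi_j)=0$ on $\cD$, and hence
$$L\big(j(V_j-V)\big)=-(w-1)^2V\tilde\phi(w)+o\big(1+j\|V_j-V\|\big).$$
As $L$ is injective with closed range, $j(V_j-V)$ is bounded. We conclude that
$$(w-1)^2V\tilde\phi(w)\in L\cA\qquad\text{for all }\tilde\phi\in\mathcal P.$$

By (i), the set $w(\cD)$ is a closed Jordan domain with a segment attached at one point, so its complement is connected. Every element of $\cA_0$ has the form $G\circ w$, with $G$ continuous on $w(\cD)$, holomorphic in its interior, and real on the real axis. By Mergelyan's theorem $G$ is a uniform limit of real polynomials. Multiplying these by $\exp(-\theta^2/j)$, we see that $G$ is also a uniform limit of elements of $\mathcal P$. Since $L\cA$ is closed, it follows from (ii) that
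$$(t-t_0)^2\cA_0=(w-1)^2V\cA_0\subset L\cA_0.$$
Both sides have codimension $2$ in $\cA_0$, so they are equal. In particular,
$$0=L\tilde V(t_0)=\int_{t_1}^{t_0}k(t_0,s)\tilde V(s)\,ds$$
for every real polynomial $\tilde V$ vanishing at $t_1$, extended by zero to $[0,t_1]$. This forces $k(t_0,\cdot)=0$ on $(t_1,t_0)$. But $\gamma'(1)=0$ and $R(t_0)=1$, so \eqref{kernel} shows that $k(t_0,s)\to\infty$ as $s\uparrow t_0$. This contradiction shows that for some $\phi\in\mathcal B$ there is a solution whose radius $R$, and hence whose interface $\cM$, is not real analytic.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Luc90} S.~Luckhaus, \emph{Solutions for the two-phase Stefan problem with the Gibbs-Thomson law for the melting temperature}, European J. Appl. Math. 1 (1990), 101--111.
\end{thebibliography}

\end{document}
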